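\documentclass[11pt,a4paper]{article}
\usepackage[UKenglish]{babel}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{innerass}{Assumption}
\newenvironment{assumption}[2]{\renewcommand{\theinnerass}{#1}\begin{innerass}[#2]}{\end{innerass}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\overline{\lambda}}

\title{What Does the Next Event Reveal?\\ Identifying the Effects of Recurrent Events\\ without Parallel Trends}
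\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I study the dynamic effects of recurrent events whose risk depends on unobserved heterogeneity and on past events and outcomes. Potential outcomes are restricted only by no anticipation. In place of parallel trends, I assume that events arrive as Poisson counts given an unobserved risk, and that an event changes this risk only after a delay. The main result is a necessary and sufficient condition for the effects of all event occurrences to be identified with a fixed number of periods: current risk must be a function of the observed history and of the risks of the next few periods. Whether this condition holds is determined by the distribution of the data. It holds for any scalar heterogeneity that raises risk, and generically for heterogeneity of any dimension smaller than the delay. Where it fails, I characterise the identified set and obtain its endpoints in closed form for impact effects. Under a linear restriction on risk, later event counts provide exactly unbiased substitutes for the unobserved inverse probability weights. This yields an explicit, $\sqrt N$-consistent estimator for short panels.
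\end{abstract}

\section{Introduction}

A town that has flooded twice is probably more exposed than a town that has flooded once. The same goes for a neighbourhood that suffers repeated violent incidents and for a plant that suffers repeated power failures. Exposure is rarely well measured, and it is likely to be related both to how a unit would have fared without any event and to how quickly it recovers from one. Recurrence therefore creates a selection problem. It also supplies information, because the events a unit goes on to experience measure its exposure without having affected the outcomes already recorded.

\citet{nk} shows how to estimate the dynamic effect of each event occurrence under two parallel trends assumptions, one on untreated outcomes and one on the growth of the effects of earlier events. The second excludes selection into later events on unobserved determinants of recovery. This paper asks when the same effects can be recovered with neither assumption. I restrict the timing of events instead. Events arrive as Poisson counts given an unobserved risk, and an event can change that risk only after a delay of $q$ periods. The risk may be related in any way to all potential outcomes and may be driven by unobserved shocks of any dimension. Once the delay has passed, it may respond to earlier events and outcomes differently for every unit.

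Theorem~\ref{thm:main} settles point identification in this model. Provided outcomes are not deterministic, the effects of all occurrences at all horizons are identified \emph{if and only if} each period's risk is a function of the observed history and of the next $q$ risks. I call this the trace condition. It is also necessary and sufficient for identifying the distribution of outcomes under every fixed sequence of events, which shows whether a first event causes units to adapt to a second. The trace condition is a property of the distribution of the data, so it adds no untestable assumption. It holds with a one-period delay whenever risk is strictly increasing in a scalar unobservable. It holds generically when unobserved heterogeneity in risk has dimension smaller than $q$.

Two further theorems deal with failure of the condition and with estimation. Theorem~\ref{thm:set} describes the identified set and bounds its width by an identified measure of the departure from the trace condition. Theorem~\ref{thm:rwe} shows that, when risk is linear in unobserved heterogeneity, an explicit function of later event counts is exactly unbiased for the infeasible inverse probability weight. The resulting recurrence weighting estimator (RWE) is asymptotically normal at rate $\sqrt N$ with $T$ fixed.

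The first literature to which these results contribute is that on event studies. \citet{cs}, \citet{sa} and \citet{bjs} allow heterogeneous effects of an absorbing treatment. \citet{dcdh} recover the total effect of a general treatment path. \citet{shahn}, \citet{dukes} and \citet{nk} separate the effects of successive treatments. All rely on some form of parallel trends. The assumptions made here are neither weaker nor stronger than theirs, since they restrict assignment and leave outcomes free.

The second literature concerns panels with both heterogeneity and feedback. \citet{chamberlain} shows that average effects need not be identified when feedback is unrestricted, and \citet{bonhomme} surveys the work that has followed. Existing routes to point identification include homogeneous feedback \citep{bl}, long pre-treatment histories \citep{zhang}, and completeness conditions combined with Markov restrictions or with proxies of two kinds \citep{hs,deaner,ying}. Closest to this paper are methods that place the fixed effect in the assignment process. \citet{ai} use a sufficient statistic for it in short panels without feedback. \citet{by} allow feedback in a parametric model with a scalar fixed effect, and let $T$ grow in proportion to $N$. \citet{avdb} exploit the timing of a treatment when both it and the outcome follow mixed proportional hazards, and \citet{dpt} use repeated choices to learn about unit-specific treatment probabilities. Relative to this work, I obtain a necessary and sufficient condition with $T$ fixed, nonparametric and heterogeneous feedback, and no model for outcomes.

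The analysis borrows several ideas. Future treatments are used as proxies for confounders by \citet{ep}, and later-treated units as controls by \citet{fn}. \citet{kp} restore causal effects by inverting a known measurement mechanism. \citet{wb} propose learning a confounder from multiple treatments. \citet{damour} objects that the copula between confounder and outcome remains unidentified, and \citet{zdf} build a sensitivity analysis on that copula. My necessity argument is a dynamic version of this objection. The sufficiency argument shows when the ordering of events in time overcomes it.

Section~\ref{sec:env} defines the estimands and Section~\ref{sec:limits} determines what the timing assumptions reveal. Section~\ref{sec:id} contains the identification results and Section~\ref{sec:est} the estimator. Section~\ref{sec:impl} discusses implementation, including binary event indicators, and Section~\ref{sec:concl} concludes. Proofs are in the appendices.

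\section{Setting and Estimands}\label{sec:env}

\subsection{The Panel}

There are $N$ independent and identically distributed units, observed in periods $t=1,\dots,T$. I suppress the unit index. Let $D_t\in\mathbb N_0$ be the number of events in period $t$ and let $K_t=D_1+\dots+D_t$, with $K_0=0$. The $k$-th event occurs in period $E^{(k)}=\min\{t:K_t\ge k\}$. In contrast to \citet{nk}, the number of events is not capped and a period may contain more than one.

\paragraph{Observed data.} The outcome $Y_t$ is recorded at the end of period $t$ and has finite variance. With baseline covariates $\x$, the history is
\[
H_t=(\x,D_1,Y_1,\dots,D_t,Y_t),
\]
and $H_t=\x$ for $t\le0$. The law of $H_T$ is denoted $P$. I write $z_{a:b}=(z_a,\dots,z_b)$, omitting any entry dated outside $1,\dots,T$.

\paragraph{Potential outcomes.} Let $U$, a random element of a standard Borel space, collect everything about a unit that events cannot alter. This includes $\x$, permanent traits and the shocks of every period. Potential outcomes are functions of $U$ and of the unit's own events.

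\begin{assumption}{NA}{No Anticipation}\label{ass:na}
The period-$t$ potential outcome under an event sequence $d$ depends on $d$ only through $d_{1:t}$. It is written $Y_t(d)$, and $Y_t=Y_t(D_{1:t})$.
\end{assumption}

\subsection{Event-Specific Effects}

Let $Y_t^{(k)}$ be the potential outcome when all events after the $k$-th are removed, so that the cumulative counts become $\min(K_r,k)$. Following \citet{nk}, the effect of the $k$-th event is $Y_t^{(k)}-Y_t^{(k-1)}$. For $s\le t$, its average among units whose $k$-th event falls in period $s$ is
\begin{equation}\label{eq:tau}
\tau^{(k)}_{st}=\E\bigl[Y_t^{(k)}-Y_t^{(k-1)}\mid E^{(k)}=s\bigr].
\end{equation}
I call $\tau^{(k)}_{tt}$ an impact effect. The average effect at horizon $h$ combines the $\tau^{(k)}_{s,s+h}$ using observed cohort shares. When $k$ and $s$ are fixed I write $\pi=\Pr(E^{(k)}=s)$.

A difference between first- and second-event effects need not reflect adaptation, since the two concern different units and dates. Let $\iota_r$ be the sequence with a single event in period $r$. For $r<s\le t$, the causal effect of an event at $r$ on the damage done by an event at $s$ is
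\begin{equation}\label{eq:adapt}
\E\bigl[Y_t(\iota_r+\iota_s)-Y_t(\iota_r)\bigr]-\E\bigl[Y_t(\iota_s)-Y_t(0)\bigr].
\end{equation}
To cover such contrasts, I also study the law of $Y_{1:t}(d)$ for each fixed $d$.

\section{Identification Limits of Random Event Timing}\label{sec:limits}

Let $p(j;\lambda)=e^{-\lambda}\lambda^j/j!$ and $\F_t=\sigma(U,D_{1:t})$. Fix an integer $q\ge0$ and constants $0<\lo<\hi<\infty$.

\begin{assumption}{DF}{Random Timing with Delayed Feedback}\label{ass:df}
There are potential risks $\lambda_t(d_{1:t-q-1})\in[\lo,\hi]$, each a function of $U$, such that
\[
\Pr(D_t=j\mid\F_{t-1})=p(j;\lambda_t),\qquad \lambda_t\equiv\lambda_t(D_{1:t-q-1}).
\]
\end{assumption}

The Poisson form has a qualitative foundation. Suppose that events occur one at a time in continuous time, with an intensity given $U$ and past events. If the intensity during period $t$ depends on past events only through $D_{1:t-q-1}$, then $D_t$ is conditionally Poisson by Watanabe's theorem \citep[Chapter~II]{bremaud}. The substance of \ref{ass:df} is therefore that chance plays a part in the date of each event, and that an event leaves risk unchanged in its own period and the next $q$.

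Because $U$ determines the potential outcomes, \ref{ass:df} permits selection on untreated trends, on the size of effects and on their growth. Risk can be any function of $(U,H_{t-q-1})$. Units may also know their future risk and act on it.

A \emph{structure} is a law for $U$ together with potential outcomes and risks satisfying \ref{ass:na} and \ref{ass:df}. It is \emph{compatible} if it generates $P$. The identified set of a parameter is its range over compatible structures, and the parameter is \emph{identified} if this set is a point.

If risks were observed, weighting would recover every estimand. Fix $k$ and $s\le t$, and define
\[
I^+=\one[K_{s-1}<k=K_s=K_t],\qquad I^-=\one[K_s=K_t=k-1],\qquad
w_j(\lambda)=\sum_{n\ge0}\frac{j!\,\lambda^n}{(j+n)!}.
\]
The infeasible weights are
\begin{equation}\label{eq:W}
W^+=I^+\,w_{D_s}(\lambda_s)\,e^{\lambda_{s+1}+\dots+\lambda_t},\qquad
W^-=I^-\,\{w_{D_s}(\lambda_s)-1\}\,e^{\lambda_{s+1}+\dots+\lambda_t},
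\end{equation}
and I write $W=W^+-W^-$.

\begin{lemma}[Infeasible weighting]\label{lem:w}
In every structure the potential outcomes are integrable and the following hold.
\begin{enumerate}[label=(\roman*)]
\item For $d\in\mathbb N_0^t$ and any $f$ with $f(Y_{1:t}(d))$ integrable,
\[
\E\bigl[f(Y_{1:t}(d))\bigr]=\E\left[\frac{\one[D_{1:t}=d]\,f(Y_{1:t})}{\prod_{r\le t}p(d_r;\lambda_r)}\right].
\]
\item $\E[W^+Y_t]=\pi\,\E[Y_t^{(k)}\mid E^{(k)}=s]$ and $\E[W^-Y_t]=\pi\,\E[Y_t^{(k-1)}\mid E^{(k)}=s]$. Hence $\tau^{(k)}_{st}=\E[WY_t]/\pi$.
\item For bounded $f$, $\E[W^\pm f(H_{s-1})]=\pi\,\E[f(H_{s-1})\mid E^{(k)}=s]$.
\end{enumerate}
\end{lemma}

No unit's risk can be estimated consistently when $T$ is fixed. Lemma~\ref{lem:w}, however, requires only the joint law of risks and data. The next result determines exactly how much of that law is known.

Call a law $\mu_t$ for $(H_{t-1},\lambda_{t:t+q})$, with risks in $[\lo,\hi]$, a \emph{window law} if drawing from it and then drawing independent Poisson counts with means $\lambda_{t:t+q}$ reproduces the $P$-law of $(H_{t-1},D_{t:t+q})$. Set $\mu_{T+1}=P$, and define
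\begin{equation}\label{eq:BCZ}
B_t=(H_{t-1},\lambda_{t+1:t+q}),\qquad C_t=(B_t,D_t),\qquad Z_t=(Y_t,\lambda_{t+q+1}).
\end{equation}
Thus $\mu_t$ is a law for $(B_t,\lambda_t)$ and $\mu_{t+1}$ is a law for $(C_t,Z_t)$.

\begin{proposition}[Empirical content]\label{prop:content}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A compatible structure exists if and only if $P$ has a window law at every $t\le T$. Each $\mu_t$ is then unique, and is the law of $(H_{t-1},\lambda_{t:t+q})$ in every compatible structure.
\item Let $\mathcal Q$ be the set of laws of $(H_T,\lambda_{1:T})$ that arise in compatible structures. It consists exactly of the laws generated as follows. Draw $(\x,\lambda_{1:q+1})$ from $\mu_1$. For $t=1,\dots,T$, given all earlier draws, draw $D_t$ from $p(\cdot;\lambda_t)$, and then draw $Z_t$ from any kernel under which $(C_t,Z_t)$ has law $\mu_{t+1}$.
\item Whichever kernels are used before date $t$, $C_t$ has the marginal law prescribed by $\mu_{t+1}$. Every conditional coupling of $\lambda_{1:t}$ and $Z_t$ given $C_t$ is therefore admissible at date $t$.
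\end{enumerate}
\end{proposition}

Given $\F_{t-1}$, the delay makes the next $q+1$ counts independent Poisson measurements of their risks. The data thus reveal how the observed history is related to a moving window of risks. They say nothing further about how the risks that have left the window are related to what happens next.

\section{Identifying Event-Specific Effects without Parallel Trends}\label{sec:id}

\subsection{A Necessary and Sufficient Condition}

Nothing is lost when a risk leaves the window if it can be reconstructed from what remains.

\begin{definition}[Trace condition]
The trace condition holds at date $t$ if there is a measurable function $g_t$ such that
\begin{equation}\label{eq:trace}
\lambda_t=g_t(H_{t-1},\lambda_{t+1:t+q})\quad\text{almost surely.}
\end{equation}
\end{definition}

Necessity requires excluding cases, such as a constant outcome, in which there is nothing to confound.

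\begin{assumption}{ND}{Non-Degenerate Outcomes}\label{ass:nd}
For each $t$, the conditional law of $Y_t$ given $C_t$ is almost surely not a point mass.
\end{assumption}

\ref{ass:nd} holds, for example, when each outcome contains an additive, independent and non-degenerate shock. The trace condition concerns only $\mu_t$, and \ref{ass:nd} only $\mu_{t+1}$. By Proposition~\ref{prop:content}, both are properties of $P$.

\begin{theorem}[Identification]\label{thm:main}
Suppose \ref{ass:na} and \ref{ass:df} hold.
\begin{enumerate}[label=(\roman*)]
\item If the trace condition holds at dates $s,\dots,t$, then $\tau^{(k)}_{st}$ is identified for every $k$. It equals $\pi^{-1}\int WY_t\,d\mu_{t+1}$, where the risks $\lambda_t,\lambda_{t-1},\dots,\lambda_s$ in $W$ are computed in that order from \eqref{eq:trace}.
\item Suppose also that \ref{ass:nd} holds, and fix $\bar t\le T$. The following are equivalent.
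\begin{enumerate}[label=(\alph*)]
\item The trace condition holds at every $t\le\bar t$.
\item The impact effect $\tau^{(k)}_{tt}$ is identified for every $k$ and every $t\le\bar t$.
\item The effect $\tau^{(k)}_{st}$ is identified for every $k$ and all $s\le t\le\bar t$.
\item The law of $Y_{1:\bar t}(d)$ is identified for every event sequence $d$.
\end{enumerate}
The implications from (a) to (b), (c) and (d) do not require \ref{ass:nd}.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:id}. Three features of the result are worth noting.

First, identification is relative to \emph{all} structures. If the data come from a simple model that satisfies \eqref{eq:trace}, then no structure with the same distribution of observables gives a different answer, however many time-varying confounders it contains. The researcher need not know the form or the dimension of the heterogeneity.

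Second, at $q=0$ the trace condition says that risk is a function of the observed history. This is the sequential ignorability assumption of \citet{robins}. Without a delay, any unobserved variation in risk therefore destroys identification of some effect. A delay of one period is enough to change this conclusion, as shown below.

Third, statement (d) delivers the adaptation contrast \eqref{eq:adapt}. The parallel trends assumptions of \citet{nk} do not, because they restrict only the outcomes generated by initial segments of a unit's own trajectory.

\subsection{When the Condition Holds}

Let $\alpha$ be any function of $U$. Its relationship with the potential outcomes is unrestricted.

\begin{proposition}[Persistent heterogeneity]\label{prop:generic}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $q\ge1$ and $\lambda_t=\phi_t(\alpha,H_{t-q-1})$, where $\alpha$ is scalar and each $\phi_t$ is measurable and strictly increasing in $\alpha$. The trace condition holds at every $t<T$.
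\item Let $\alpha$ take values in a compact set $\mathcal A\subset\R^m$ and let $q>m$. Fix the law of $U$ and the potential outcomes. For $a=(a_1,\dots,a_T)\in\R^{mT}$ let
\[
\log\lambda_t=\psi_t(\alpha,H_{t-q-1})+a_t'\alpha,
\]
where the $\psi_t$ are any bounded measurable functions that are Lipschitz in $\alpha$, and $\lo,\hi$ may depend on $a$. For Lebesgue-almost every $a$, the trace condition holds at every $t\le T-m-1$.
\item If $q=m$, the conclusion of (ii) can fail on an open set of $a$.
\end{enumerate}
\end{proposition}

Part (i) allows any dependence on calendar time, earlier events and earlier outcomes, and needs neither proportional hazards nor a Markov restriction. Part (ii) allows units to differ in several respects, such as baseline exposure, its trend and their response to past damage. Any such model is arbitrarily close to one in which the effects are identified.

\subsection{When the Condition Fails}

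Transitory shocks to risk may leave no trace. Write $F_V^{-1}(\cdot\mid C_t)$ for the conditional quantile function of a variable $V$ given $C_t$, and $\|\cdot\|_2$ for the $L^2$ norm.

\begin{theorem}[Identified sets]\label{thm:set}
Suppose \ref{ass:na} and \ref{ass:df} hold, and fix $k$ and $s\le t$.
\begin{enumerate}[label=(\roman*)]
\item The identified set of $\tau^{(k)}_{st}$ is the interval $\{\E_Q[WY_t]/\pi:Q\in\mathcal Q\}$. For $s=t$ it is closed, with lower and upper endpoints
\begin{gather*}
\frac1\pi\,\E\int_0^1F_W^{-1}(u\mid C_t)\,F_{Y_t}^{-1}(1-u\mid C_t)\,du,\\
\frac1\pi\,\E\int_0^1F_W^{-1}(u\mid C_t)\,F_{Y_t}^{-1}(u\mid C_t)\,du.
\end{gather*}
Both are determined by $\mu_t$ and $\mu_{t+1}$.
\item For $r=s,\dots,t$, let $g_r$ be any measurable function with values in $[\lo,\hi]$ that is Lipschitz in its risk arguments, with constant $L\ge1$ in the maximum norm. Then $\epsilon_r=\|\lambda_r-g_r(B_r)\|_2$ is identified. With $n=t-s+1$, the identified set has length at most
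\[
\frac{2n\,e^{n\hi}\,\|Y_t\|_2}{\pi}\sum_{r=s}^tL^{r-s}\epsilon_r .
\]
\end{enumerate}
\end{theorem}

The bounds are finite even for unbounded outcomes. They also involve no sensitivity parameter. The variation in risk that could confound the comparison is itself identified, and it shows up in the data as overdispersion of counts.

Point identification can be restored by an assumption that the data cannot check.

\begin{corollary}[Markov confounding]\label{cor:markov}
Consider the structures in which $Z_t$ is independent of $\lambda_{1:t}$ given $C_t$ for every $t\le\bar t$. This class contains a compatible structure whenever any compatible structure exists. Within it, the objects in Theorem~\ref{thm:main}(ii)(c) and (d) are identified.
\end{corollary}

For example, let $q\ge1$ and let $\alpha_t$ be a scalar Markov chain given $\x$, describing the unit's condition at the start of period $t$. Suppose $\lambda_t=\phi_t(\alpha_t,H_{t-q-1})$ is strictly increasing in $\alpha_t$. Suppose also that the end-of-period outcome is a function of $(\alpha_{t+1},H_{t-1},D_t)$ and an independent shock. For $t<T$, $C_t$ reveals $\alpha_{t+1:t+q}$, and earlier states add nothing to the prediction of $Z_t$. The corollary thus covers a serially correlated, time-varying confounder without an instrument.

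\section{Estimating Event-Specific Effects}\label{sec:est}

\subsection{The Recurrence Weighting Estimator}

Recovering a window law means inverting a Poisson mixture, which is an ill-posed problem. The inversion can be avoided when earlier risks are linear in later ones. Fix $k$ and $s\le t<T$, and let $M=T-t$ be the length of follow-up.

\begin{assumption}{LR}{Linear Risk}\label{ass:lr}
For $u=s,\dots,t$,
\[
\lambda_u=\sum_{r=t+1}^Tb_{ur}(H_{r-1};\beta_0)\,\lambda_r\quad\text{almost surely.}
\]
The functions $b_{ur}$ are known and continuously differentiable in the finite-dimensional parameter $\beta$. They and their derivatives are bounded uniformly over histories and over a neighbourhood of $\beta_0$.
\end{assumption}

Proportional risk, $\lambda_r=\alpha\phi_r(H_{r-q-1};\beta_0)$, has this form with $b_{ur}=\phi_u/(M\phi_r)$. So do interactive fixed effects, $\lambda_r=\alpha'\phi_r(H_{r-q-1};\beta_0)$, when $q\le M$ and $\Sigma=\sum_{j=1}^q\phi_{t+j}\phi_{t+j}'$ is uniformly nonsingular. In that case $b_{ur}=\phi_r'\Sigma^{-1}\phi_u$ for $r\le t+q$, and $b_{ur}=0$ afterwards.

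Let $\nu_0$ be the point mass at one. For $j\ge1$, let $\nu_j$ have density $j(1-v)^{j-1}$ on $[0,1]$.

\begin{definition}[Recurrence Weighting Estimator]\leavevmode
\begin{description}
\item[Stage 0.] Obtain an estimate $\widehat\beta$ of the risk parameters.
\item[Stage 1.] For each unit and each $v\in[0,1]$, form
\[
R(v;\beta)=\prod_{r=t+1}^T\{1+\gamma_r(v;\beta)\}^{D_r},\qquad
\gamma_r(v;\beta)=v\,b_{sr}+\sum_{u=s+1}^tb_{ur},
\]
where the $b_{ur}$ are evaluated at $(H_{r-1};\beta)$ and $0^0=1$.
\item[Stage 2.] With $\bar R(\beta)=\int R(v;\beta)\,\nu_{D_s}(dv)$, set
\[
\widetilde W^+(\beta)=I^+\bar R(\beta),\qquad
\widetilde W^-(\beta)=I^-\{\bar R(\beta)-R(0;\beta)\}.
\]
\item[Aggregation.] Take the difference between two weighted means:
\[
\widehat\tau^{(k)}_{st}=
\frac{\sum_i\widetilde W_i^+(\widehat\beta)\,Y_{it}}{\sum_i\widetilde W_i^+(\widehat\beta)}
-\frac{\sum_i\widetilde W_i^-(\widehat\beta)\,Y_{it}}{\sum_i\widetilde W_i^-(\widehat\beta)} .
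\]
\end{description}
\end{definition}

Write $\bar y^\pm=\E[W^\pm Y_t]/\pi$ and $\Delta(\beta)=\widetilde W^+(\beta)(Y_t-\bar y^+)-\widetilde W^-(\beta)(Y_t-\bar y^-)$.

\begin{theorem}[Exact weights and asymptotic normality]\label{thm:rwe}
Suppose \ref{ass:na}, \ref{ass:df} and \ref{ass:lr} hold. Then
\begin{equation}\label{eq:unbiased}
\E\bigl[\widetilde W^\pm(\beta_0)\mid\F_t\bigr]=W^\pm .
\end{equation}
Suppose also that $\sqrt N(\widehat\beta-\beta_0)=N^{-1/2}\sum_i\chi(H_{iT})+o_p(1)$, where $\chi$ has mean zero and finite variance. Let $\Gamma=\E[\partial_\beta\Delta(\beta_0)]$. As $N\to\infty$ with $T$ fixed,
\[
\sqrt N\bigl(\widehat\tau^{(k)}_{st}-\tau^{(k)}_{st}\bigr)\xrightarrow{d}
\mathcal N\Bigl(0,\ \pi^{-2}\operatorname{Var}\bigl[\Delta(\beta_0)+\Gamma'\chi\bigr]\Bigr).
\]
\end{theorem}

No unit effect is estimated, so there is no incidental parameter bias. The proof uses a martingale version of the extrapolation device of \citet{gt}, in which Poisson counts from one interval give an unbiased estimate of an exponential function of the rate in another.

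Stage~0 is simple in the leading case. Let $q\ge1$ and $\lambda_r=\alpha\exp(z_r'\beta_0)$, where $z_r$ is a bounded function of $H_{r-q-1}$ that may include period indicators and transformations of past events and outcomes. Given $H_{r-1}$ and $D_r+D_{r+1}$, the count $D_{r+1}$ is binomial with log-odds $(z_{r+1}-z_r)'\beta_0$, whatever the value of $\alpha$. This is the conditioning argument of \citet{hhg} applied to adjacent periods. The pooled binomial log-likelihood is concave. Its maximiser has the required expansion when $\sum_r\E[(z_{r+1}-z_r)(z_{r+1}-z_r)']$ is nonsingular \citep{nm}.

\subsection{Comparison with Existing Estimators}

Suppose each unit has a constant risk $\alpha$, and consider the first event at horizon $h=t-s$. A unit with no event up to $t$ and $F$ events afterwards receives the comparison weight
\begin{equation}\label{eq:simple}
\Bigl(1+\frac{h+1}{M}\Bigr)^{F}-\Bigl(1+\frac hM\Bigr)^{F}.
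\end{equation}
Never-treated units receive weight zero, as in designs that use later-treated units as controls. Among the later-treated, however, the weight rises with the number of later events. This corrects for high-risk units being less likely to remain untreated until $t$.

Not observing risk has a cost in precision. In this example $\E[R(v)R(\tilde v)\mid\F_t]$ exceeds the product of the conditional means by the factor $\exp\{\alpha(h+v)(h+\tilde v)/M\}$. With $\alpha=0.1$, $h=4$ and $M=10$, the second moment of \eqref{eq:simple} is 3.8 times that of the infeasible weight. The cost rises quickly when follow-up is short relative to the horizon.

An exact calculation illustrates the difference from sequential imputation. Let half of units have constant risk $0.05$ and half $0.2$, and let untreated outcomes be pure noise. The first event lowers the outcome by one, permanently for high-risk units and for a single period for low-risk units. Later events have no effect. The odds of being high-risk are $16e^{-0.45}$ given $D_{1:3}=(0,1,1)$ and $4e^{-0.45}$ given $D_{1:3}=(0,1,0)$, which correspond to shares of $0.911$ and $0.718$. Imputing the first group's recovery from the second, as the estimator of \citet{nk} does when growth is cohort-specific, attributes an effect of $-0.19$ to the second event. With at least one further period of counts, the RWE converges to the true second-event effect of zero.

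\subsection{Inference without Linear Risk}

Inference is possible without \ref{ass:lr} and without first deciding whether the trace condition holds. Suppose the coordinates of $\x$ and all potential outcomes lie in $[0,1]$, and that $\lo$ and $\hi$ are known. Let $f_1,f_2,\dots$ enumerate the products of an indicator $\one[D_{1:T}=d]$ and a monomial in $(\x,Y_{1:T})$. Define
\[
\rho(P,\tilde P)^2=\sum_{j\ge1}2^{-j}\bigl(\E_Pf_j-\E_{\tilde P}f_j\bigr)^2 .
\]
Write $P_S$ and $\tau(S)$ for the law of the data and the value of \eqref{eq:tau} in a structure $S$, and $\widehat P_N$ for the empirical law.

\begin{proposition}[Confidence set]\label{prop:ci}
For $\eta\in(0,1)$, let $\mathcal I_N=\{\tau(S):\rho(P_S,\widehat P_N)^2\le1/(4\eta N)\}$. Under \ref{ass:na} and \ref{ass:df}, for every $N$, $\mathcal I_N$ contains the whole identified set with probability at least $1-\eta$. For every $\epsilon>0$, with probability tending to one, every point of $\mathcal I_N$ is within $\epsilon$ of the identified set.
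\end{proposition}

Under the trace condition, $\mathcal I_N$ therefore shrinks to the true effect without any smoothness assumption on $g_t$. I claim no rate for this convergence, and computing $\mathcal I_N$ is an infinite-dimensional problem.

\subsection{Diagnostic Tests}

Two checks use only sample moments. First, Lemma~\ref{lem:w}(iii) and \eqref{eq:unbiased} imply that both sets of RWE weights reproduce the treated cohort's mean of any bounded function of $H_{s-1}$. Pre-event outcomes should balance in levels as well as in trends.

Second, for $t+q\le T$ and any bounded $q$-vector $b=b(H_{t-1})$, the conditional independence of the counts in a window gives
\[
\E\Bigl[(D_t-b'D_{t+1:t+q})^2-D_t-\sum_{j=1}^qb_j^2D_{t+j}\Bigr]=\E\bigl[(\lambda_t-b'\lambda_{t+1:t+q})^2\bigr].
\]
If the left-hand side is zero, the trace condition holds at $t$. Otherwise it is an upper bound on $\epsilon_t^2$ in Theorem~\ref{thm:set}, with $g_t$ equal to the linear predictor truncated to $[\lo,\hi]$.

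\section{Implementation Considerations}\label{sec:impl}

\paragraph{The delay.} The value of $q$ must be justified from knowledge of the application. A delay is plausible when risk responds through slow adjustment, such as building flood defences. It is implausible when one event mechanically blocks or triggers another, as with individual job loss or aftershocks. If \ref{ass:df} holds for some $q$ then it holds for every smaller value, so understating the delay can only widen the identified set. When event dates are recorded, shorter periods give a larger $q$ for the same delay in calendar time. Theorem~\ref{thm:main}(i) does not require an outcome in every period, since unrecorded outcomes can be set to zero.

\paragraph{Initial conditions.} No untreated period is needed, and $s=1$ is allowed. Events before the sample are part of $U$, and their effects on outcomes need not decay. Their effects on risk are one more source of heterogeneity to which the trace condition applies. The index $k$ then counts events within the sample.

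\paragraph{Binary events.} Finitely many binary observations reveal only finitely many moments of risk, so Proposition~\ref{prop:content} does not apply when at most one event can occur per period. Under proportional odds, the resulting ambiguity is exponentially small in the length of follow-up.

\begin{proposition}[Binary events]\label{prop:binary}
Maintain \ref{ass:na}. Replace \ref{ass:df} by the assumption that $D_t\in\{0,1\}$ and
\[
\Pr(D_t=1\mid\F_{t-1})=\frac{\lambda_t}{1+\lambda_t},\qquad \lambda_t=\alpha\,\phi_t(H_{t-2})\in[\lo,\hi],
\]
where $\alpha>0$ is a function of $U$ and the functions $\phi_t$ are unknown. For $k\le s\le t<T$, the identified set of $\tau^{(k)}_{st}$ has diameter at most
\[
c\,\frac{\E|Y_t|}{\pi}\,M^{t-s}\Bigl(\frac{\hi}{1+\hi}\Bigr)^{M},
\]
where $M=T-t$ and $c$ depends only on $\lo$, $\hi$ and $t-s$.
\end{proposition}

\section{Conclusion}\label{sec:concl}

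When events arrive at random given a latent risk and feed back with a delay, their recurrence can replace assumptions about trends. The effects of every occurrence are identified in a short panel exactly when current risk can be reconstructed from the observed history and future risk. The distribution of the data determines whether this is so, and bounds the ambiguity when it is not. Under linear risk the effects can be estimated by a difference of weighted means.

Three questions remain open. The identified set beyond the impact period is characterised here but not given in closed form. The weights of the RWE are generally not unique, and I have not determined the efficient choice. The finite-sample behaviour of the estimator also remains to be studied in simulations and applications.

\appendix

\section{Proofs for Section~\ref{sec:limits}}

\begin{proof}[Proof of Lemma~\ref{lem:w}]
Fix $d\in\mathbb N_0^t$. By \ref{ass:df}, $\Pr(D_{1:t}=d\mid U)=\prod_{r\le t}p(d_r;\lambda_r(d_{1:r-q-1}))$, which is bounded away from zero. For any non-negative or integrable function $A$ of $U$,
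\begin{equation}\label{eq:ipw}
\E[A]=\E\left[\frac{\one[D_{1:t}=d]\,A}{\Pr(D_{1:t}=d\mid U)}\right].
\end{equation}
On $\{D_{1:t}=d\}$, the potential risks and outcomes along $d$ are the realised ones. Taking $A=|Y_t(d)|$ proves integrability, and taking $A=f(Y_{1:t}(d))$ proves (i).

For (ii), consider the finitely many $d\in\mathbb N_0^{s-1}$ for which $j=k-\sum_rd_r\ge1$. The event $\{E^{(k)}=s\}$ is the disjoint union of the events $G_d=\{D_{1:s-1}=d,\ D_s\ge j\}$. Define the length-$t$ sequences $d^+=(d,j,0,\dots,0)$ and $d^-=(d,j-1,0,\dots,0)$. On $G_d$ we have $Y_t^{(k)}=Y_t(d^+)$ and $Y_t^{(k-1)}=Y_t(d^-)$.

Apply \eqref{eq:ipw} at $d^\pm$ with $A=\Pr(G_d\mid U)\,Y_t(d^\pm)$, whose mean is $\E[\one_{G_d}Y_t(d^\pm)]$. In the ratio $\Pr(G_d\mid U)/\Pr(D_{1:t}=d^\pm\mid U)$ the factors dated before $s$ cancel. Each date $r>s$ contributes $e^{\lambda_r}$, and date $s$ contributes
\[
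\frac{\sum_{n\ge j}p(n;\lambda_s)}{p(j;\lambda_s)}=w_j(\lambda_s)
\qquad\text{or}\qquad
\frac{\sum_{n\ge j}p(n;\lambda_s)}{p(j-1;\lambda_s)}=w_{j-1}(\lambda_s)-1,
\]
respectively. Since $\sum_d\one[D_{1:t}=d^\pm]=I^\pm$, summing over $d$ gives (ii). For (iii), replace $Y_t(d^\pm)$ by $f$ evaluated at the potential history along $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:content}]\leavevmode

\noindent\textbf{Step 1: Poisson mixtures are unique.} Let $(A,\ell)$ be random with $\ell\in[\lo,\hi]^n$. Given $(A,\ell)$, let $V_1,\dots,V_n$ be independent Poisson variables with means $\ell$. For bounded $f$ and $j\in\mathbb N_0^n$,
\[
\E\Bigl[f(A)\prod_rV_r(V_r-1)\cdots(V_r-j_r+1)\Bigr]=\E\Bigl[f(A)\prod_r\ell_r^{j_r}\Bigr].
\]
Polynomials are dense in the continuous functions on the cube. Hence the law of $(A,V)$ determines that of $(A,\ell)$. In particular, window laws are unique.

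\medskip\noindent\textbf{Step 2: Compatible structures have the stated form.} In any structure $(H_{t-1},\lambda_{1:t+q})$ is $\F_{t-1}$-measurable. Applying \ref{ass:df} successively at dates $t,\dots,t+q$ shows that, given $\F_{t-1}$, the counts $D_{t:t+q}$ are independent Poisson variables with means $\lambda_{t:t+q}$. In a compatible structure the law of $(H_{t-1},\lambda_{t:t+q})$ is therefore the window law. By iterated expectations, $D_t$ has law $p(\cdot;\lambda_t)$ given $(H_{t-1},\lambda_{1:t+q})$. Taking as kernels the conditional laws of $Z_t$ given $(C_t,\lambda_{1:t})$ represents the law of $(H_T,\lambda_{1:T})$ as in (ii).

\medskip\noindent\textbf{Step 3: The construction can always be continued.} Now assume only that window laws exist. Suppose the construction has produced $(H_{t-1},\lambda_{t:t+q})$ with law $\mu_t$, as it has for $t=1$, and draw $D_t$. Append to $C_t$ independent Poisson counts with means $\lambda_{t+1:t+q}$. By the definition of $\mu_t$, this reproduces the $P$-law of $(H_{t-1},D_{t:t+q})$. By the definition of $\mu_{t+1}$, doing the same to its $C_t$-marginal reproduces the same law. Step~1, with $A=(H_{t-1},D_t)$, shows that the two laws of $C_t$ agree.

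We may therefore give $Z_t$ its $\mu_{t+1}$-conditional law given $C_t$, coupled in any measurable way with $\lambda_{1:t}$. Then $(C_t,Z_t)=(H_t,\lambda_{t+1:t+q+1})$ has law $\mu_{t+1}$. This continues the induction and proves (iii). At the last step $H_T$ has law $P$.

\medskip\noindent\textbf{Step 4: Every constructed law comes from a structure.} A kernel into a standard Borel space can be represented as a measurable function of its argument and an independent uniform variable \citep[Lemma~3.22]{kallenberg}. Write $(\x,\lambda_{1:q+1})=f_0(\xi_0)$ and $Z_t=f_t(C_t,\lambda_{1:t},\xi_t)$, where $U=(\xi_0,\dots,\xi_T)$ has independent uniform coordinates.

Running this recursion with a fixed sequence $d$ in place of the counts defines $Y_t(d)$ and $\lambda_{t+q+1}(d)$ as functions of $U$ and $d_{1:t}$. Generate the actual counts by applying the Poisson quantile function with mean $\lambda_t$ to further independent uniforms $\zeta_t$. Then \ref{ass:na} and \ref{ass:df} hold. Moreover $(C_t,\lambda_{1:t})$ is a function of $(\xi_0,\dots,\xi_{t-1},\zeta_{1:t})$, so it is independent of $\xi_t$. The structure thus has the prescribed kernels and generates the constructed law. This completes (i) and (ii).
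\end{proof}

\section{Proofs for Section~\ref{sec:id}}\label{app:id}

\begin{lemma}\label{lem:rearr}
Fix a compatible structure and a bounded function $V$ of $(C_t,\lambda_{1:t})$. Over the laws in $\mathcal Q$ that leave the law of $(C_t,\lambda_{1:t})$ unchanged, $\E[VY_t]$ ranges over the closed interval with endpoints
\[
\E\int_0^1a(u)\,b(1-u)\,du\qquad\text{and}\qquad\E\int_0^1a(u)\,b(u)\,du,
\]
where $a=F_V^{-1}(\cdot\mid C_t)$ and $b=F_{Y_t}^{-1}(\cdot\mid C_t)$. Under \ref{ass:nd}, the interval is a point only if $V$ is almost surely a function of $C_t$.
\end{lemma}

\begin{proof}
The conditional laws of $V$ and $Y_t$ given $C_t$ are the same under all these laws. Among square-integrable pairs with given marginals, the expected product is largest under the comonotone coupling and smallest under the countermonotone coupling \citep{css}. This gives the bounds.

To attain them, take an independent uniform $\xi$ and put
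\[
\omega=(1-\xi)\,F_V(V-\mid C_t)+\xi\,F_V(V\mid C_t).
\]
Given $C_t$, $\omega$ is uniform and $V=a(\omega)$. Set $Y_t=b(\omega)$ or $Y_t=b(1-\omega)$. If $t+q+1\le T$, draw $\lambda_{t+q+1}$ from its $\mu_{t+1}$-conditional law given $(C_t,Y_t)$. By Proposition~\ref{prop:content}, this kernel is admissible and the construction can be completed to an element of $\mathcal Q$. Mixing the two kernels gives the intermediate values.

The length of the interval is
\[
\E\int_{1/2}^1\{a(u)-a(1-u)\}\{b(u)-b(1-u)\}\,du .
\]
Each factor is non-negative, and is positive for all $u$ near one whenever the corresponding conditional law is non-degenerate. Under \ref{ass:nd}, zero length therefore forces the conditional law of $V$ to be degenerate almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]\leavevmode

\noindent\textbf{Step 1: Sufficiency.} Since \eqref{eq:trace} at date $r$ is a statement about $\mu_r$, it holds with the same $g_r$ in every compatible structure. Suppose it holds at $r=s,\dots,t$. Then $\lambda_t=g_t(B_t)$. If $\lambda_{r+1},\dots,\lambda_t$ are known functions of $B_t$, so is $B_r$, and hence so is $\lambda_r$. By backward induction $\lambda_{s:t}=G(B_t)$ almost surely, for a function $G$ that is common to all compatible structures.

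Thus $W$ is a common function of $C_t$, and the law of $(C_t,Y_t)$ is a marginal of $\mu_{t+1}$. Lemma~\ref{lem:w}(ii) gives part (i), and with it (a)$\Rightarrow$(c). Taking $s=1$ and $t=\bar t$ and using Lemma~\ref{lem:w}(i) gives (a)$\Rightarrow$(d). The implication (c)$\Rightarrow$(b) is immediate.

\medskip\noindent\textbf{Step 2: Removing the conditioning on $D_t$.} Fix a compatible structure and $t\le\bar t$. Suppose $A$ is $\F_{t-1}$-measurable and $A=g(B_t)$ almost surely on $\{D_t=j\}$. Since $B_t$ is also $\F_{t-1}$-measurable,
\[
0=\Pr\bigl(A\ne g(B_t),\,D_t=j\bigr)=\E\bigl[\one[A\ne g(B_t)]\,p(j;\lambda_t)\bigr].
\]
As $p(j;\lambda_t)>0$, it follows that $A=g(B_t)$ almost surely.

\medskip\noindent\textbf{Step 3: (b) implies (a).} Take $s=t$. For each $k$, $W$ is a bounded function of $(C_t,\lambda_t)$, and (b) makes $\E[WY_t]$ constant over $\mathcal Q$. By Lemma~\ref{lem:rearr}, $W$ is almost surely a function of $C_t$. On $\{K_{t-1}=k-1,\,D_t=0\}$ we have $W=1-e^{\lambda_t}$, so $\lambda_t$ is a function of $B_t$ there. Since $K_{t-1}$ is a function of $B_t$, taking the union over $k$ shows that $\lambda_t$ is a function of $B_t$ on $\{D_t=0\}$. Step~2 gives \eqref{eq:trace}.

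\medskip\noindent\textbf{Step 4: (d) implies (a).} For $d\in\mathbb N_0^t$ let $V_d=\one[D_{1:t}=d]/\prod_{r\le t}p(d_r;\lambda_r)$, which is bounded. Under (d), $\E[V_dY_t]=\E[Y_t(d)]$ is constant over $\mathcal Q$. By Lemma~\ref{lem:rearr}, each $V_d$ is almost surely a function of $C_t$, and so is $\sum_dV_d$.

Let $A=e^{\lambda_t}/\prod_{r<t}p(D_r;\lambda_r)$, which is $\F_{t-1}$-measurable. The sum $\sum_dV_d$ equals $A$ on $\{D_t=0\}$ and $A/\lambda_t$ on $\{D_t=1\}$. By Step~2, both $A$ and $A/\lambda_t$ are almost surely functions of $B_t$. Their ratio is $\lambda_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
I use the fact that an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse \citep[Section~15.A]{kechris}.

\medskip\noindent\textbf{Part (i).} Since $q\ge1$, $H_{t-q}$ is part of $H_{t-1}$. The map $(\alpha,H_{t-1})\mapsto(\lambda_{t+1},H_{t-1})$ is injective by monotonicity. Hence $\alpha$, and therefore $\lambda_t$, is a function of $B_t$.

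\medskip\noindent\textbf{Part (ii).} The argument is of the kind used for probabilistic embedding theorems \citep{bgs}, with an extra step because the law of the history depends on $a$. Fix $t\le T-m-1$. Since $q\ge m+1$,
\[
\log\lambda_{t+1:t+m+1}=\Psi_a(\alpha,H_{t-1})\equiv\Psi(\alpha,H_{t-1})+A\alpha,
\]
where $\Psi$ is Lipschitz in $\alpha$ and $A$ is the $(m+1)\times m$ matrix with rows $a_{t+1}',\dots,a_{t+m+1}'$.

For $l\le m$ and $n\ge1$, let $\mathcal B_{ln}$ be the set of $(a,\alpha,h)$ such that $\Psi_a(\tilde\alpha,h)=\Psi_a(\alpha,h)$ for some $\tilde\alpha\in\mathcal A$ with $|\tilde\alpha_l-\alpha_l|\ge1/n$. By compactness, it is the zero set of
\[
\inf_{\tilde\alpha\in\mathcal A}\Bigl\{\|\Psi_a(\tilde\alpha,h)-\Psi_a(\alpha,h)\|+\bigl(1/n-|\tilde\alpha_l-\alpha_l|\bigr)_+\Bigr\}.
\]
The infimum can be taken over a countable dense subset, so $\mathcal B_{ln}$ is Borel.

Fix $(\alpha,h)$ and all coordinates of $a$ except the $l$-th column $A_l$ of $A$. Membership of $\mathcal B_{ln}$ requires
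\[
A_l=-\frac{\Psi(\tilde\alpha,h)-\Psi(\alpha,h)+\sum_{j\ne l}A_j(\tilde\alpha_j-\alpha_j)}{\tilde\alpha_l-\alpha_l}
\]
for some such $\tilde\alpha$. The right-hand side is a Lipschitz map from a subset of $\R^m$ into $\R^{m+1}$, so its image is Lebesgue-null. Every $(\alpha,h)$-section of $\mathcal B=\bigcup_{l,n}\mathcal B_{ln}$ is therefore null.

Let $\Pr_a$ denote probability under the coefficients $a$. By Fubini's theorem, $\Pr_0\{(a,\alpha,H_{t-1})\in\mathcal B\}=0$ for almost every $a$. The laws of $(U,D_{1:t-1})$ under $\Pr_a$ and $\Pr_0$ are equivalent, because $U$ has the same law and all Poisson probabilities are positive. Also, $(\alpha,H_{t-1})$ is the same function of $(U,D_{1:t-1})$ under both. Hence $\Pr_a\{(a,\alpha,H_{t-1})\in\mathcal B\}=0$ for almost every $a$. Off the $a$-section of $\mathcal B$, the map $(\alpha,h)\mapsto(\Psi_a(\alpha,h),h)$ is injective, and we conclude as in Part~(i). There are finitely many dates, so one null set serves for all of them.

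\medskip\noindent\textbf{Part (iii).} Take $T\ge m+2$, no covariates and $\alpha$ uniform on $[-1,1]^m$. Let $\psi_1=\alpha_1$ and $\psi_{1+j}=\alpha_j^2$ for $j=1,\dots,m$. At $a=0$ the map $\alpha\mapsto\log\lambda_{2:m+1}$ takes the same value, with nonsingular derivative, at the two points $(\pm\frac12,\frac12,\dots,\frac12)$. By the inverse function theorem, for all small $a$ it maps small neighbourhoods of these points diffeomorphically onto a common open set. On the two neighbourhoods $\log\lambda_1=\alpha_1+a_1'\alpha$ has opposite signs. The conditional law of $\lambda_1$ given $B_1=\lambda_{2:m+1}$ is thus non-degenerate with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]\leavevmode

\noindent\textbf{Part (i).} The description of the set follows from Lemma~\ref{lem:w}(ii) and the definition of $\mathcal Q$. A mixture of compatible structures is compatible and $\pi$ is fixed by $P$, so the set is an interval. For $s=t$, $W$ is a function of $(C_t,\lambda_t)$. The law of this pair is obtained from $\mu_t$ by drawing $D_t$ from $p(\cdot;\lambda_t)$. The interval of Lemma~\ref{lem:rearr} with $V=W$ is therefore the same for every compatible structure, which gives the endpoints.

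\medskip\noindent\textbf{Part (ii).} Each $\epsilon_r$ is a functional of $\mu_r$. Put $\tilde\lambda_r=\lambda_r$ for $r>t$, and $\tilde\lambda_r=g_r(H_{r-1},\tilde\lambda_{r+1:r+q})$ for $r=t,t-1,\dots,s$. Let $W^\circ$ be $W$ with $\tilde\lambda_{s:t}$ in place of $\lambda_{s:t}$. It is a fixed function of $C_t$, so $\E[W^\circ Y_t]$ is the same in all compatible structures.

Let $\delta_r=\max_{u\ge r}|\tilde\lambda_u-\lambda_u|$, with $\delta_{t+1}=0$. The Lipschitz condition gives $\delta_r\le|\lambda_r-g_r(B_r)|+L\delta_{r+1}$. Hence $\|\delta_s\|_2\le\sum_{r=s}^tL^{r-s}\epsilon_r$.

Since $j!/(j+i)!\le1/i!$, we have $1\le w_j(\lambda)\le e^\lambda$ and $0\le w_j'(\lambda)\le e^\lambda$. Because $I^+I^-=0$, each of the $n$ partial derivatives of $W$ with respect to $\lambda_{s:t}$ is at most $e^{n\hi}$ in absolute value. Thus $|W-W^\circ|\le ne^{n\hi}\delta_s$. The Cauchy--Schwarz inequality places every compatible value of $\tau^{(k)}_{st}$ within half the stated length of $\E[W^\circ Y_t]/\pi$.
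\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:markov}]
The independent coupling is admissible at every date by Proposition~\ref{prop:content}(iii), which gives existence. In any compatible structure in the class, the kernel at each $t\le\bar t$ is the $\mu_{t+1}$-conditional law of $Z_t$ given $C_t$. The law of $(H_{\bar t},\lambda_{1:\bar t})$ is therefore unique, and Lemma~\ref{lem:w} applies.
\end{proof}

\section{Proofs for Sections~\ref{sec:est} and~\ref{sec:impl}}

\begin{proof}[Proof of Theorem~\ref{thm:rwe}]\leavevmode

\noindent\textbf{Step 1: Moments.} By \ref{ass:lr}, there is $c\ge1$ that bounds $|1+\gamma_r|$ and $\|\partial_\beta\gamma_r\|$ for all $v$, all histories and all $\beta$ in a closed ball around $\beta_0$. Let $F=K_T-K_t$. Then $|R|\le c^F$ and $\|\partial_\beta R\|\le Fc^F\le(2c)^F$. For real $z$, \ref{ass:df} gives
\begin{equation}\label{eq:pgf}
\E[z^{D_r}\mid\F_{r-1}]=e^{(z-1)\lambda_r}.
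\end{equation}
Iterating yields $\E[(2c)^{2F}\mid\F_t]\le\exp\{(4c^2-1)\hi M\}$. Since $Y_t$ is $\F_t$-measurable, $(1+|Y_t|)(2c)^F$ is square-integrable. A multiple of it dominates $\widetilde W^\pm(\beta)$, $\widetilde W^\pm(\beta)Y_t$ and their derivatives on the ball.

\medskip\noindent\textbf{Step 2: Unbiasedness.} Fix $v$ and set $\beta=\beta_0$. Both $\gamma_r$ and $\lambda_r$ are $\F_{r-1}$-measurable. By \eqref{eq:pgf},
\[
J_r=\prod_{u=t+1}^r(1+\gamma_u)^{D_u}e^{-\gamma_u\lambda_u},\qquad r=t,\dots,T,
\]
is a martingale with $J_t=1$. By \ref{ass:lr}, $\sum_{r>t}\gamma_r\lambda_r=v\lambda_s+\lambda_{s+1}+\dots+\lambda_t$. This sum is $\F_t$-measurable, although its individual terms need not be. Taking its exponential outside $\E[J_T\mid\F_t]=1$ gives
\begin{equation}\label{eq:R}
\E[R(v;\beta_0)\mid\F_t]=e^{v\lambda_s+\lambda_{s+1}+\dots+\lambda_t}.
\end{equation}
The beta integral gives $\int v^n\,\nu_j(dv)=n!\,j!/(j+n)!$, which also holds for $j=0$. Hence $\int e^{v\lambda}\,\nu_j(dv)=w_j(\lambda)$. Because $I^\pm$ and $D_s$ are $\F_t$-measurable, integrating \eqref{eq:R} against $\nu_{D_s}$ and evaluating it at $v=0$ proves \eqref{eq:unbiased}.

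\medskip\noindent\textbf{Step 3: Limit distribution.} By \eqref{eq:unbiased} and Lemma~\ref{lem:w}, $\E[\widetilde W^\pm(\beta_0)]=\pi$, $\E[\widetilde W^\pm(\beta_0)(Y_t-\bar y^\pm)]=0$ and $\tau^{(k)}_{st}=\bar y^+-\bar y^-$. The error of each weighted mean is
\[
\frac{N^{-1}\sum_i\widetilde W_i^\pm(\widehat\beta)(Y_{it}-\bar y^\pm)}{N^{-1}\sum_i\widetilde W_i^\pm(\widehat\beta)} .
\]
The summands and their derivatives are continuous in $\beta$ and dominated by Step~1. They therefore obey a uniform law of large numbers on the ball \citep[Lemma~2.4]{nm}. The denominators converge to $\pi$, and a mean-value expansion of the numerators gives
\[
\sqrt N\bigl(\widehat\tau^{(k)}_{st}-\tau^{(k)}_{st}\bigr)
=\frac1{\pi\sqrt N}\sum_i\bigl\{\Delta_i(\beta_0)+\Gamma'\chi(H_{iT})\bigr\}+o_p(1).
\]
The central limit theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ci}]
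Each $f_j$ takes values in $[0,1]$, so $\E[\rho(P,\widehat P_N)^2]\le1/(4N)$. By Markov's inequality, $\rho(P,\widehat P_N)^2\le1/(4\eta N)$ with probability at least $1-\eta$. On that event every compatible structure contributes to $\mathcal I_N$.

For the second claim, identify $U$ with the list of $\x$, all potential outcomes and all potential risks. This list lies in a countable product of compact intervals. Structures are then probability measures on a compact metric space, and so form a weakly compact set. Each $\E_{P_S}f_j$ is the $S$-integral of a continuous function. So are $\pi$ and $\pi\tau(S)$, by the finite decomposition into the events $G_d$ in the proof of Lemma~\ref{lem:w}, and $\pi$ is bounded away from zero. Hence $S\mapsto\rho(P_S,P)$ and $S\mapsto\tau(S)$ are continuous.

Moments determine a finite measure on a cube, so $\rho(P_S,P)=0$ only if $P_S=P$. The structures for which $\tau(S)$ is at distance at least $\epsilon$ from the identified set form a compact set that contains no compatible structure. On that set $\rho(P_S,P)\ge c_\epsilon$ for some $c_\epsilon>0$. Every structure contributing to $\mathcal I_N$ has $\rho(P_S,P)\le(4\eta N)^{-1/2}+\rho(\widehat P_N,P)$, which is below $c_\epsilon$ with probability tending to one.
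\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:binary}]\leavevmode

\noindent\textbf{Step 1: Risk ratios.} Both $\lambda_r$ and $\lambda_{r+1}$ are $\F_{r-1}$-measurable. Given $\F_{r-1}$, the probability of $D_{r:r+1}=(0,1)$ is therefore $\lambda_{r+1}/\lambda_r$ times that of $(1,0)$. This ratio is a function of $H_{r-1}$, so
\[
\frac{\lambda_{r+1}}{\lambda_r}=\frac{\Pr(D_{r:r+1}=(0,1)\mid H_{r-1})}{\Pr(D_{r:r+1}=(1,0)\mid H_{r-1})}.
\]
Every ratio of two risks is thus an identified function of the data. All such ratios are bounded by $\kappa=\hi/\lo$.

\medskip\noindent\textbf{Step 2: Weights.} The proof of Lemma~\ref{lem:w}(ii), with Bernoulli probabilities, gives $\tau^{(k)}_{st}=\E[WY_t]/\pi$ for
\[
W=\one[K_{s-1}=k-1,\ K_t=K_s]\,\{D_s-(1-D_s)\lambda_s\}\prod_{r=s+1}^t(1+\lambda_r).
\]
By Step~1, $W=\sum_{n=0}^{t-s+1}a_n\lambda_t^n$, where the $a_n$ are identified functions of $H_t$, bounded in terms of $\kappa$ and $t-s$.

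\medskip\noindent\textbf{Step 3: Powers of the risk.} Let $c_r=\lambda_t/\lambda_r$ for $r>t$. Let $e_n(r)$ be the elementary symmetric polynomial of degree $n$ in $c_{t+1},\dots,c_r$, with $e_0(r)=1$ and $e_n(t)=0$ for $n\ge1$. Let $\sigma$ be the largest $r\in\{t,\dots,T\}$ with $D_{t+1}=\dots=D_r=1$. Fix $n\ge1$ and define
\[
J_r=\sum_{l=0}^ne_{n-l}(r)\,\lambda_t^l\quad\text{if }r\le\sigma,\qquad J_r=e_n(\sigma)\quad\text{if }r>\sigma .
\]
Then $J_r$ is $\F_r$-measurable and $J_t=\lambda_t^n$.

On $\{\sigma<r-1\}$ we have $J_r=J_{r-1}$. On $\{\sigma\ge r-1\}$, write $J_{r-1}=e_n(r-1)+\lambda_tA$ with $A=\sum_{l=1}^ne_{n-l}(r-1)\lambda_t^{l-1}$. The recursion $e_j(r)=e_j(r-1)+c_re_{j-1}(r-1)$ gives
\[
J_r=e_n(r-1)+D_r(\lambda_t+c_r)A .
\]
Since $\frac{\lambda_r}{1+\lambda_r}(\lambda_t+c_r)=\lambda_t$, the process $J_r$ is a martingale. Hence $\E[J_T\mid\F_t]=\lambda_t^n$.

Now $J_T=e_n(\sigma)$ unless $\sigma=T$, an event with conditional probability at most $\{\hi/(1+\hi)\}^M$. As $e_j(T)\le(M\kappa)^j$,
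\[
\bigl|\lambda_t^n-\E[e_n(\sigma)\mid\F_t]\bigr|\le n\,(M\kappa)^{n-1}\max(1,\hi)^n\Bigl(\frac{\hi}{1+\hi}\Bigr)^M .
\]

\medskip\noindent\textbf{Step 4: Conclusion.} The quantity $\pi^{-1}\E[Y_t\sum_na_ne_n(\sigma)]$ is identified. By Steps~2 and~3, with $n-1\le t-s$, it differs from $\tau^{(k)}_{st}$ by at most half the stated bound in every compatible structure, for a suitable $c$.
\end{proof}

\end{document}
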